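\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[A short proof of the law of large numbers for Betti numbers]{A short proof of the law of large numbers for Betti numbers of homogeneous and spatially independent random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

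\begin{abstract}
Kanazawa proved a law of large numbers for the Betti numbers of homogeneous and spatially independent random simplicial complexes, together with the convergence of the empirical spectral distributions of their Laplacians. We give a short, self-contained proof of both statements under the original hypotheses. The random complex enters only through the numbers of copies of fixed finite complexes, which determine the spectral moments. L\"uck's integrality argument then identifies the limit of the Betti numbers with the atom at zero of the limiting distribution, and one inequality evaluates this atom. The proof uses no local weak convergence, exploration process, unbounded operators, or collapses.
\end{abstract}

\maketitle

\section{Introduction}
The Erd\H os--R\'enyi graph $G(n,p)$ has vertex set $[n]\coloneqq\{1,\ldots,n\}$ and contains each possible edge independently with probability $p$. For $p=c/n$, its number of components divided by $n$ converges in probability to an explicit constant~\cite{ER}. In dimension $d$, the corresponding model is the Linial--Meshulam complex $Y_d(n,p)$, which has a complete $(d-1)$-skeleton and independent $d$-simplices of probability $p$~(\cite{LM},~\cite{MW}). The number of components is then replaced by the real Betti number $\beta_{d-1}$. Let $t_{d,c}$ be the smallest solution in $(0,1]$ of $t=\exp(-c(1-t)^d)$, and put
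\begin{equation}\label{eq:h}
h_{d-1}(c)\coloneqq\max\biggl\{1-\frac c{d+1},\ t_{d,c}+ct_{d,c}(1-t_{d,c})^d-\frac c{d+1}\bigl(1-(1-t_{d,c})^{d+1}\bigr)\biggr\}.
\end{equation}
\begin{theorem}[Linial and Peled~\cite{LP}]\label{thm:LP}
Let $d\ge1$ and $c>0$. Then $\beta_{d-1}(Y_d(n,c/n))/n^d$ converges to $h_{d-1}(c)/d!$ in probability.
\end{theorem}
The same function governs the random clique complex $C(n,p)$, whose simplices are the cliques of $G(n,p)$~\cite{Kah}.
\begin{theorem}[Kanazawa~\cite{Kan}]\label{thm:clique}
Let $k\ge0$, $c>0$, and $p=(c/n)^{1/(k+1)}$. Then $\beta_k(C(n,p))/n^{k/2+1}$ converges to $c^{k/2}h_k(c)/(k+1)!$ in $L^r$ for every $r\in[1,\infty)$.
\end{theorem}

Both are special cases of the main theorem of~\cite{Kan}, which concerns homogeneous and spatially independent random complexes and also gives the convergence of the spectra of their Laplacians. It is restated in full as Theorem~\ref{thm:main}, and our purpose is to give it a simpler proof.

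The proof in~\cite{Kan} first identifies these complexes with the multi-parameter model of Costa and Farber~\cite{CF}. It then proves local weak convergence to an infinite Poisson tree, using breadth-first explorations from one and two roots, the FKG inequality, and Poisson approximation. From~\cite{LP} it takes the essential self-adjointness of the Laplacian of that tree, the continuity of spectral measures, and an upper bound on the atom at zero. The lower bound on the Betti number needs a separate analysis of iterated collapses. Later work also rests on local weak convergence. The rank theorem of M\'esz\'aros~\cite[Theorem~3.1]{Me} has it as a hypothesis, and Hino and Kanazawa~\cite{HK} use a version for simplicial pairs to treat persistent Betti numbers.

Our proof has three steps.
\begin{enumerate}
\item The traces of the powers of the Laplacian are determined by subcomplex counts. These involve only probabilities of the form $\P(Y\subset X_n)$, which spatial independence evaluates directly. We never condition on the absence of a simplex, which is what makes the exploration delicate.
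\item The Laplacian is an integer matrix, so few of its eigenvalues are small and nonzero. The atom at zero is therefore the limit of the normalized Betti numbers, and not just an upper bound. This removes the collapses.
\item The atom is computed from trees of finite depth, so all operators are finite matrices.
\end{enumerate}
The only result that we quote, beyond elementary probability and linear algebra, is the classical method of moments. The local weak limit theorem~\cite[Theorem~4.1]{Kan} is neither used nor reproved.

Each technique has a history. Counting tree-like walks is standard for sparse random graphs~(\cite{BG},~\cite{KSV}). It was applied to adjacency matrices of $Y_d(n,p)$ by Knowles and Rosenthal~\cite{KR} and, for $np\to c$, by Adhikari, Kumar, and Saha~\cite{AKS}. The integrality argument is L\"uck's~\cite{Lu}; Elek~\cite{El} and Schr\"odl-Baumann~\cite{Sc} applied it to locally convergent complexes of bounded degree. The calculation in step~(3) is that of Bordenave, Lelarge, and Salez~\cite[Section~2.4]{BLS}, whose method was adapted to complexes in~\cite{LP}; we prove the part that we need in full. The contribution here is to carry out step~(1) under the general hypotheses of~\cite{Kan}, and to show that these three steps suffice.

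Section~2 fixes the terminology. Section~3 counts subcomplexes, and Section~4 deduces the convergence of the spectral moments. Section~5 states and proves the main theorem.

\begin{notation}
We fix $k\ge0$ and $c>0$ and write $d\coloneqq k+1$. Asymptotic notation refers to $n\to\infty$, and $f\sim g$ means $f/g\to1$.
\end{notation}

\section{Preliminaries}
\subsection{Simplicial cohomology}
All complexes are finite and contain the empty simplex. For a complex $X$, let $V(X)$ be its vertex set and $f_j(X)$ its number of $j$-simplices. For a simplex $\sg$, let $K(\sg)$ be the complex of all its faces, and let $\partial\sg\coloneqq K(\sg)\setminus\{\sg\}$. After the simplices are oriented, the $j$th coboundary map is a matrix $D_j$ with rows indexed by the $(j+1)$-simplices and columns by the $j$-simplices. Its entry $D_j(\sg,\tau)$ is $\pm1$ if $\tau\subset\sg$ and $0$ otherwise. The reduced real Betti number and the up Laplacian are
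\[
\beta_k(X)\coloneqq\dim\ker D_k-\rank D_{k-1}\quad\text{and}\quad L(X)=L_k^{\mathrm{up}}(X)\coloneqq D_k^\top D_k.
\]
As $\ker L(X)=\ker D_k$, we have
\begin{equation}\label{eq:betti}
0\le\dim\ker L(X)-\beta_k(X)\le f_{k-1}(X).
\end{equation}

\subsection{Spectral measures}
The \emph{empirical spectral distribution} $\mu_X$ of $L(X)$, and the \emph{rooted spectral measure} $\mu_{(X,\tau)}$ at a $k$-simplex $\tau$, are the probability measures on $[0,\infty)$ given by
\[
\int g\,d\mu_X=\frac{\tr g(L(X))}{f_k(X)}\quad\text{and}\quad\int g\,d\mu_{(X,\tau)}=g(L(X))_{\tau\tau}.
\]
We set $\mu_X\coloneqq\delta_0$ if $f_k(X)=0$. The \emph{method of moments}~\cite[Section~3.3.5]{Du} is the following statement. Suppose that the $m$th moments of probability measures $\nu_l$ on $\R$ converge to $M_m$ for each $m\ge0$, where $|M_m|\le C^mm!$ for some $C$. Then exactly one probability measure has the moments $M_m$, and $\nu_l$ converges weakly to it.

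\subsection{Trees and walks}
A \emph{$d$-tree} is built from a $k$-simplex, its \emph{root}, by finitely many steps of the following kind: take a new vertex $v$ and a $k$-simplex $\tau_v$ that is already present, and add $\tau_v\cup\{v\}$ with all its faces. We call $\tau_v\cup\{v\}$ a \emph{child} of $\tau_v$. The root has \emph{generation} $0$, and the $d$ new $k$-simplices have generation one more than $\tau_v$. Order the vertices by appearance, beginning with those of the root in any order. For $v$ in the root, let $\tau_v$ be the set of earlier vertices.

The \emph{incidence graph} of a complex is the bipartite graph joining each $d$-simplex to its $k$-faces. Induction on the construction gives two properties of a $d$-tree.
\begin{enumerate}
\item[(T1)] The simplices with last vertex $v$ are the sets $\rho\cup\{v\}$ with $\rho\subset\tau_v$. In particular, any set of pairwise adjacent vertices is a simplex.
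\item[(T2)] The incidence graph is a tree. If $v$ is not in the root, then every path in this graph from the root to a simplex containing $v$ passes through $\tau_v$ and then $\tau_v\cup\{v\}$.
\end{enumerate}

A \emph{closed walk} of length $m$ in $X$ is a sequence $(\tau_0,\sg_1,\tau_1,\ldots,\sg_m,\tau_m)$ of $k$-simplices $\tau_i$ and $d$-simplices $\sg_i$ of $X$ with $\tau_{i-1},\tau_i\subset\sg_i$ and $\tau_m=\tau_0$. We allow $\tau_{i-1}=\tau_i$. Its \emph{sign} is $\prod_iD_k(\sg_i,\tau_{i-1})D_k(\sg_i,\tau_i)$, so $(L(X)^m)_{\tau\tau}$ is the sum of the signs of the closed walks of length $m$ from $\tau$. A closed walk that stays in a $d$-tree has sign $+1$, since by (T2) it crosses each edge of the incidence graph an even number of times.

\section{Homogeneous and spatially independent random simplicial complexes}
\subsection{Inclusion probabilities}
Let $X_n$ be a random subcomplex of $\triangle_n\coloneqq2^{[n]}$, and write $\pi(Y)\coloneqq\P(Y\subset X_n)$ for subcomplexes $Y$ of $\triangle_n$.
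\begin{definition}[\cite{Kan}]
The complex $X_n$ is \emph{homogeneous} if its law is invariant under permutations of $[n]$. It is \emph{spatially independent} if, for all subcomplexes $Y,Y'$ of $\triangle_n$,
\begin{equation}\label{eq:SI}
\pi(Y\cup Y')\,\pi(Y\cap Y')=\pi(Y)\,\pi(Y').
\end{equation}
\end{definition}
From now on, $X_n$ has both properties. Then $\pi(Y)$ depends only on the isomorphism class of $Y$, so it is defined for any fixed complex once $n$ is large. For $j\ge-1$, let $q_j$ be the probability that a given $j$-simplex belongs to $X_n$, and let $r_j\coloneqq q_{j+1}/q_j$, with $0/0\coloneqq0$. We assume throughout that
\begin{equation}\label{eq:H}
a_n\coloneqq n^{k+1}q_k\to\infty\quad\text{and}\quad nr_k\to c,
\end{equation}
and that $n$ is large enough to have $q_d=q_kr_k>0$.

The next lemma takes the place of~\cite[Theorem~3.4]{Kan} and of the parameter estimates in~\cite[Section~4.4]{Kan}.
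\begin{lemma}\label{lem:cost}
There are numbers $\eps_n\to0$ such that $(1)$ and $(2)$ hold for every complex $Y\subset\triangle_n$ of dimension at most $d$. Moreover, $\pi(Y)>0$ for such $Y$, and $(3)$ holds.
\begin{enumerate}
\item If $\tau\in Y$ has $j\le d$ vertices and $v\notin V(Y)$, then $\pi(Y\cup K(\tau\cup\{v\}))=r_{j-1}\pi(Y)$.
\item If a $d$-simplex $\sg$ has an edge that is not in $Y$, then $\pi(Y\cup K(\sg))\le\eps_n\pi(Y)$.
\item $nr_{j-1}\to\infty$ for $0\le j<d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le i\le d$ and an $i$-simplex $\rho$, put $p_i\coloneqq\pi(K(\rho))/\pi(\partial\rho)\in(0,1]$. If $\partial\rho\subset Y$ and $\rho\notin Y$, then Eq.~\eqref{eq:SI} with $Y'=K(\rho)$ shows that adding $\rho$ to $Y$ multiplies $\pi(Y)$ by $p_i$. Hence
\[
\pi(Y)=\prod_{i=0}^dp_i^{f_i(Y)}>0.
\]
The extension in (1) therefore multiplies $\pi(Y)$ by $\prod_ip_i^{\binom ji}$, and the case $Y=K(\tau)$ shows that this factor is $r_{j-1}$. In (2), the faces of $\sg$ containing the missing edge are new and occur in every dimension $1,\ldots,d$. So (2) holds with $\eps_n\coloneqq p_1\cdots p_d$.

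Since $a_n\le(np_0)^d$, we have $np_0\to\infty$, and thus $\eps_n^{2^d}\le r_k/p_0=nr_k/(np_0)\to0$. Finally, $\binom di\ge\binom ji+1$ for $j<d$ and $1\le i\le d$. This gives $r_k\le\eps_nr_{j-1}$, and (3) follows.
\end{proof}

\subsection{Numbers of trees}
An \emph{embedding} of a complex $K$ in a complex $X$ is an injection of vertex sets that maps simplices to simplices. Let $Z(K)$ be the number of embeddings of $K$ in $X_n$. We use the usual moment argument for subcomplex counts (cf.~\cite{CF} and, for a single simplex,~\cite[Section~4.4]{Kan}).
\begin{lemma}\label{lem:count}
Let $T$ be a fixed $d$-tree with $d+j$ vertices. Then $\E[(Z(T)/a_n)^b]\to c^{jb}$ for every integer $b\ge0$. In particular, $Z(T)/a_n\to c^j$ in probability.
\end{lemma}
\begin{proof}
Put $A_n\coloneqq n^{d+j}\pi(T)$. By Lemma~\ref{lem:cost}~(1), $A_n=a_n(nr_k)^j\sim c^ja_n$. For nonempty $U\subset V(T)$, let $T[U]$ consist of the simplices of $T$ contained in $U$. Adding its vertices in order and using (T1) and Lemma~\ref{lem:cost}, we find
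\begin{equation}\label{eq:induced}
n^{|U|}\pi(T[U])=\prod_{v\in U}nr_{|\tau_v\cap U|-1}\to\infty,
\end{equation}
because every factor tends to $c$ or $\infty$, and the first one is $nr_{-1}$.

Fix $B$, and let $Y\subset\triangle_n$ have dimension at most $d$ and at most $B$ vertices. By Eq.~\eqref{eq:SI},
\[
\E[Z(T)\mid Y\subset X_n]=\sum_\iota\frac{\pi(T)}{\pi(\iota T\cap Y)},
\]
where $\iota$ runs over the injections $V(T)\to[n]$. Group them according to $U=\iota^{-1}(V(Y))$. Those with $U=\emptyset$ contribute $(1+o(1))A_n$. For a given $U\ne\emptyset$, there are at most $B^{|U|}n^{d+j-|U|}$ injections, and each satisfies $\pi(\iota T\cap Y)\ge\pi(T[U])$. They contribute $o(A_n)$ by Eq.~\eqref{eq:induced}. So the conditional expectation is $(1+o(1))A_n$, uniformly in $Y$.

Now $Z(T)^b$ is a sum of indicators of events $\{Y\subset X_n\}$, where $Y$ is a union of $b$ copies of $T$. Hence $\E[Z(T)^{b+1}]\sim A_n\E[Z(T)^b]$, and the moments converge by induction. Chebyshev's inequality gives the last assertion.
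\end{proof}

\section{Limit theorem for spectral moments}
\subsection{Statement of the result}
Let $T_l$ be the random $d$-tree with root $[d]$ in which the $k$-simplices of generation less than $l$ have independent Poisson$(c)$ numbers of children, and those of generation $l$ have none. It is almost surely finite. Put $\mu_l\coloneqq\E[\mu_{(T_l,[d])}]$.
\begin{theorem}\label{thm:moments}
There are numbers $M_m$ with $M_0=1$ and $0\le M_m\le C^mm!$, where $C$ depends only on $d$ and $c$, such that the following hold for every $m\ge0$.
\begin{enumerate}
\item $\tr(L(X_n)^m)/a_n\to M_m/d!$ in probability.
\item $\int x^m\,d\mu_l(x)\le M_m$, with equality if $l\ge m$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:moments}}
A \emph{pattern} is a closed walk $w=(\tau_0,\sg_1,\ldots,\tau_m)$ on sets of positive integers such that $\tau_0=[d]$ and the other vertices first appear in the order $d+1,\ldots,d+j(w)$. Let $K_w$ be the complex generated by its simplices, and write $\sg_i=\tau_{i-1}\cup\{v_i\}$. Call $w$ \emph{good} if, for every $i$, either $v_i$ has not appeared before or $\sg_i\in\{\sg_1,\ldots,\sg_{i-1}\}$. In that case $K_w$ is a $d$-tree with root $[d]$. Call $w$ \emph{bad} otherwise. Summing over patterns of length $m$, define
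\[
M_m\coloneqq\sum_{w\text{ good}}c^{j(w)}.
\]
At step $i$ there are at most $i$ choices for $v_i$ and $d+1$ choices for $\tau_i$. So there are at most $(d+1)^mm!$ patterns, and we may take $C=(d+1)\max\{1,c\}$.

\begin{proof}[Proof of $(1)$]
Take a closed walk in $X_n$ together with one of the $d!$ orderings of its initial simplex. Numbering the vertices by appearance encodes these data bijectively as a pattern $w$ and an embedding of $K_w$ in $X_n$. Walks with good patterns have sign $+1$, so
\[
\biggl|d!\,\tr(L(X_n)^m)-\sum_{w\text{ good}}Z(K_w)\biggr|\le\sum_{w\text{ bad}}Z(K_w).
\]
By Lemma~\ref{lem:count}, it remains to prove that $\E[Z(K_w)]=o(a_n)$ for each bad $w$.

Build $K_w$ by adding $\sg_1,\ldots,\sg_m$ in turn to $K([d])$. Each of the $j(w)$ steps with a new vertex multiplies $\pi$ by $r_k$, and no step increases $\pi$. Consider the first step $i$ at which goodness fails. The complex built so far is a $d$-tree that contains all vertices of $\sg_i$ but not $\sg_i$ itself. By (T1) it misses an edge of $\sg_i$, so this step multiplies $\pi$ by at most $\eps_n$. Therefore
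\[
\E[Z(K_w)]\le n^{d+j(w)}q_kr_k^{j(w)}\eps_n=o(a_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(2)$]
The $m$th moment of $\mu_l$ is the expected number of closed walks of length $m$ from the root of $T_l$. By (T2), such a walk meets a new vertex whenever it enters a new $d$-simplex, so its pattern is good. The walks with a given good pattern $w$ correspond to the embeddings of $K_w$ in $T_l$ that fix $[d]$ pointwise.

Both incidence graphs are trees, so such an embedding is specified generation by generation as follows. For each $k$-simplex $\rho$ of $K_w$, with $j_\rho$ children, one chooses an ordered list of $j_\rho$ distinct children of the image of $\rho$. A Poisson$(c)$ variable $N$ satisfies $\E[N(N-1)\cdots(N-j+1)]=c^j$. By independence, the expected number of embeddings is thus $\prod_\rho c^{j_\rho}=c^{j(w)}$ if $K_w$ has no generation beyond $l$, and zero otherwise. The first case always applies when $l\ge m$.
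\end{proof}

\section{Convergence of Betti numbers and empirical spectral distributions}
\subsection{Statement of the result}
\begin{theorem}[Kanazawa~{\cite[Theorem~5.1]{Kan}}]\label{thm:main}
Fix $k\ge0$ and $c>0$. For each $n$, let $X_n$ be a homogeneous and spatially independent random subcomplex of $\triangle_n$, and suppose that $n^{k+1}q_k\to\infty$ and $nr_k\to c$.
\begin{enumerate}
\item For every $r\in[1,\infty)$,
\[
\lim_{n\to\infty}\E\biggl[\biggl|\frac{\beta_k(X_n)}{n^{k+1}q_k}-\frac{h_k(c)}{(k+1)!}\biggr|^r\biggr]=0.
\]
\item There is a deterministic probability measure $\mu$ on $\R$ such that, for every weakly open set $\mathcal U$ of probability measures containing $\mu$,
\[
\lim_{n\to\infty}\P(\mu_{X_n}\in\mathcal U\mid\dim X_n\ge k)=1.
\]
\end{enumerate}
\end{theorem}
\begin{example}
For $Y_d(n,p)$ we have $\pi(Y)=p^{f_d(Y)}1_{\{\dim Y\le d\}}$, so $q_k=1$ and $r_k=p$. For $C(n,p)$ we have $\pi(Y)=p^{f_1(Y)}$, so $q_k=p^{k(k+1)/2}$ and $r_k=p^{k+1}$. Both models satisfy Eq.~\eqref{eq:SI}, and we recover Theorems~\ref{thm:LP} and~\ref{thm:clique}.
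\end{example}

\subsection{Proof of Theorem~\ref{thm:main}~(2) and convergence of the atom at zero}
By Theorem~\ref{thm:moments}~(2) and the method of moments, $\mu_l$ converges weakly to the unique probability measure $\mu$ with moments $M_m$. It is supported on $[0,\infty)$.

Theorem~\ref{thm:moments}~(1) with $m=0$ gives $f_k(X_n)/a_n\to1/d!$ in probability, and hence $\P(\dim X_n\ge k)\to1$. So Theorem~\ref{thm:main}~(2) follows from the first assertion below. The second assertion is proved by L\"uck's argument~\cite{Lu}, with the first moment in place of a bound on the operator norm.
\begin{prop}\label{prop:conv}
In probability, $\mu_{X_n}\to\mu$ weakly and $\mu_{X_n}(\{0\})\to\mu(\{0\})$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:moments}~(1), the $m$th moment of $\mu_{X_n}$ converges to $M_m$ in probability. Place all $X_n$ on one probability space. Every subsequence has a further subsequence along which, almost surely, all moments converge. It suffices to prove both limits along such a subsequence, at an outcome where all moments converge. There $\mu_{X_n}\to\mu$ weakly by the method of moments.

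Up to sign, the product of the nonzero eigenvalues of $L(X_n)$ is a nonzero coefficient of its characteristic polynomial. It is therefore a positive integer, so $\int_{(0,\infty)}\log x\,d\mu_{X_n}\ge0$. For $0<\delta<1$, this yields
\[
\mu_{X_n}((0,\delta))\log(1/\delta)\le\int_{[1,\infty)}\log x\,d\mu_{X_n}\le\int x\,d\mu_{X_n}\to M_1.
\]
By the portmanteau theorem,
\[
\limsup_n\mu_{X_n}(\{0\})\le\mu(\{0\})\le\liminf_n\mu_{X_n}((-\delta,\delta))\le\liminf_n\mu_{X_n}(\{0\})+\frac{M_1}{\log(1/\delta)}.
\]
Now let $\delta\to0$.
\end{proof}

\subsection{Evaluation of the atom at zero}
This subsection concerns only the finite trees $T_l$. It follows the method of~\cite[Section~2.4]{BLS} and~\cite[Section~4]{LP}.

For probability measures on $[0,1]$, write $\nu\preceq\nu'$ for stochastic domination and $\langle\nu\rangle$ for the mean of $\nu$. For $s\ge0$, let $\Theta_s\nu$ be the law of
\begin{equation}\label{eq:Theta}
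\eta=\Biggl(1+\sum_{i=1}^N\frac1{s+\xi_{i1}+\cdots+\xi_{id}}\Biggr)^{-1}.
\end{equation}
Here $N$ is Poisson$(c)$, each $\xi_{ij}$ has law $\nu$, all these variables are independent, and $1/0=\infty$, $1/\infty=0$. For fixed $N$, the right-hand side is a continuous nondecreasing function of $s$ and the $\xi_{ij}$. Hence $\Theta_s\nu$ is weakly continuous in $(s,\nu)$, and nondecreasing in both with respect to $\preceq$. As $\delta_1$ dominates every law on $[0,1]$, the sequence $\Theta_s^l\delta_1$ is nonincreasing in $l$. In particular, writing $\Theta\coloneqq\Theta_0$, the laws $\Theta^l\delta_1$ decrease to a weak limit $\nu_*$, and $\Theta\nu_*=\nu_*$.

\begin{lemma}\label{lem:rec}
We have $\mu(\{0\})=\langle\nu_*\rangle$.
\end{lemma}
\begin{proof}
For a positive definite matrix $A$ and a vector $b\ne0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\min\{\varphi^\top A\varphi\mid b^\top\varphi=y\}=y^2/(b^\top A^{-1}b).
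\end{equation}
Let $s>0$. For a $d$-tree $T$ with root $\tau$, put $\xi(T)\coloneqq((I+L(T)/s)^{-1})_{\tau\tau}$. By Eq.~\eqref{eq:CS}, $1/\xi(T)$ is the minimum of $\|\varphi\|^2+\|D_k\varphi\|^2/s$ subject to $\varphi(\tau)=1$.

Let $\sg_1,\ldots,\sg_N$ be the children of $\tau$. Let $\tau_{i1},\ldots,\tau_{id}$ be the other $k$-faces of $\sg_i$, and let $T_{ij}$ be the $d$-tree formed by $\tau_{ij}$ and its descendants. Fix the values $y_{ij}=\varphi(\tau_{ij})$, put $y_{i0}\coloneqq(D_k\varphi)(\sg_i)$, and minimize within each $T_{ij}$. The result is
\[
1+\sum_{i=1}^N\Biggl(\frac{y_{i0}^2}s+\sum_{j=1}^d\frac{y_{ij}^2}{\xi(T_{ij})}\Biggr).
\]
For each $i$, the only constraint is one equation $\pm y_{i0}\pm\cdots\pm y_{id}=1$. By Eq.~\eqref{eq:CS} again, the $i$th summand has minimum $1/(s+\sum_j\xi(T_{ij}))$. Thus $\xi(T)$ is given by Eq.~\eqref{eq:Theta} with $\xi_{ij}=\xi(T_{ij})$.

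For $T=T_{l+1}$, the $T_{ij}$ are independent copies of $T_l$, and $\xi(T_0)=1$. So $\xi(T_l)$ has law $\Theta_s^l\delta_1$, and $\int\frac s{s+x}\,d\mu_l(x)=\langle\Theta_s^l\delta_1\rangle$. By monotonicity and continuity,
\[
\mu(\{0\})=\inf_{s>0}\int\frac s{s+x}\,d\mu(x)=\inf_{s>0}\inf_l\langle\Theta_s^l\delta_1\rangle=\inf_l\langle\Theta^l\delta_1\rangle=\langle\nu_*\rangle.\qedhere
\]
\end{proof}

For $t\in[0,1]$, define
\[
\psi(t)\coloneqq e^{-c(1-t)^d}\quad\text{and}\quad\Psi(t)\coloneqq\psi(t)+ct(1-t)^d-\frac c{d+1}\bigl(1-(1-t)^{d+1}\bigr).
\]
The next lemma yields both the upper and the lower bound on $\langle\nu_*\rangle$.
\begin{lemma}\label{lem:mean}
Let $t=\nu((0,1])$. Then $(\Theta\nu)((0,1])=\psi(t)$. If $\Theta\nu\preceq\nu$, then $\langle\Theta\nu\rangle\ge\Psi(t)$, and equality holds if $\Theta\nu=\nu$.
\end{lemma}
\begin{proof}
Take $s=0$ in Eq.~\eqref{eq:Theta}, and put $S_i\coloneqq\sum_j\xi_{ij}$. Then $\eta>0$ exactly when none of $S_1,\ldots,S_N$ vanishes, which has probability $\psi(t)$.

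Let $\eta_i$ be defined as $\eta$, but with the $i$th summand omitted. Put $F(x,y)\coloneqq x/(x+y)$ for $y>0$, and $F(x,0)\coloneqq0$. Then
\[
1_{\{\eta>0\}}-\eta=\sum_{i=1}^NF(\eta_i,S_i).
\]
Indeed, if $\eta>0$, then $F(\eta_i,S_i)=\eta/S_i$. If $\eta=0$, then for each $i$ either $S_i=0$ or $\eta_i=0$. Take expectations and use $m\P(N=m)=c\P(N=m-1)$. With $\xi_0,\ldots,\xi_d$ of law $\nu$, independent of each other and of $\eta$, we get
\[
\langle\Theta\nu\rangle=\psi(t)-c\,\E[F(\eta,\xi_1+\cdots+\xi_d)]\ge\psi(t)-c\,\E[F(\xi_0,\xi_1+\cdots+\xi_d)].
\]
The inequality holds because $F$ is nondecreasing in $x$ and $\Theta\nu\preceq\nu$. It is an equality if $\Theta\nu=\nu$. Finally, $\sum_{j=0}^dF(\xi_j,\sum_{i\ne j}\xi_i)$ is the indicator that at least two of the $\xi_j$ are positive. By symmetry,
\[
(d+1)\,\E[F(\xi_0,\xi_1+\cdots+\xi_d)]=1-(1-t)^{d+1}-(d+1)t(1-t)^d.\qedhere
\]
\end{proof}

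\begin{prop}\label{prop:atom}
We have $\mu(\{0\})=h_k(c)$.
\end{prop}
\begin{proof}
Let $R\coloneqq\{t\in[0,1]\mid\psi(t)=t\}$. Lemma~\ref{lem:mean} applied to $\nu_*$ shows that $\langle\nu_*\rangle=\Psi(t_*)$ for some $t_*\in R$.

Conversely, let $t\in R$ and $\nu\coloneqq(1-t)\delta_0+t\delta_1$. By Lemma~\ref{lem:mean}, every $\Theta^l\nu$ gives mass $t$ to $(0,1]$. As $\nu$ dominates all laws on $[0,1]$ with this property, we have $\Theta\nu\preceq\nu$, and hence $\Theta^{l+1}\nu\preceq\Theta^l\nu$ for all $l$. The lemma now gives $\langle\Theta^{l+1}\delta_1\rangle\ge\langle\Theta^{l+1}\nu\rangle\ge\Psi(t)$. Letting $l\to\infty$ and using Lemma~\ref{lem:rec}, we conclude that
\[
\mu(\{0\})=\langle\nu_*\rangle=\max_{t\in R}\Psi(t).
\]

The smallest and largest elements of $R$ are $t_{d,c}$ and $1$, and Eq.~\eqref{eq:h} reads $h_k(c)=\max\{\Psi(1),\Psi(t_{d,c})\}$. So it suffices to show that $\Psi$ has no local maximum in $(t_{d,c},1)$. On $(0,1)$, the derivative
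\[
\Psi'(x)=cd(1-x)^{d-1}(\psi(x)-x)
\]
has the sign of $u(x)\coloneqq-c(1-x)^d-\log x$. Suppose that $u(t)=0$ with $t_{d,c}<t<1$. Since $u$ also vanishes at $t_{d,c}$ and $1$, Rolle's theorem gives a zero of $xu'(x)=cdx(1-x)^{d-1}-1$ in $(0,1)$ on each side of $t$. As $x(1-x)^{d-1}$ is strictly log-concave, it follows that $u'(t)>0$. Thus $t$ is a strict local minimum of $\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}~(1)}
Propositions~\ref{prop:conv} and~\ref{prop:atom} give
\[
\frac{\dim\ker L(X_n)}{a_n}=\frac{f_k(X_n)}{a_n}\,\mu_{X_n}(\{0\})\to\frac{h_k(c)}{d!}\quad\text{in probability}.
\]
By Lemma~\ref{lem:cost}~(3),
\[
\frac{\E[f_{k-1}(X_n)]}{a_n}\le\frac{n^kq_{k-1}}{n^{k+1}q_k}=\frac1{nr_{k-1}}\to0.
\]
Hence $\beta_k(X_n)/a_n\to h_k(c)/d!$ in probability, by Eq.~\eqref{eq:betti}. Finally, $0\le\beta_k(X_n)\le f_k(X_n)\le Z(K([d]))$, so Lemma~\ref{lem:count} shows that every moment of $\beta_k(X_n)/a_n$ stays bounded. By uniform integrability, the convergence holds in $L^r$ for every $r\in[1,\infty)$. \qed

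\end{document}
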